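\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The optimal distortion for graphs\\ excluding $K_{2,t}$ as a fat minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albrechtsen, Distel and Georgakopoulos showed that a graph with no $K$-fat $K_{2,t}$ minor embeds into a $K_{2,t}$-minor-free graph with distortion $O(t^{12}K)$. We prove that the correct order is $tK$. More precisely, for every $\eps>0$ such a graph is $(1+\eps,O_\eps(tK))$-quasi-isometric to a $K_{2,t}$-minor-free graph, and no fixed multiplicative constant allows an additive constant of smaller order. With multiplicative constant exactly $1$ we obtain the additive constant $O(t^2K)$.
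\end{abstract}

\noindent\textbf{Keywords:} coarse graph theory, fat minor, quasi-isometry, distortion, spanner.

\noindent\textbf{MSC 2020 Classification:} 05C83, 05C12, 51F30, 68R12.

\section{Introduction}

In a $K$-fat minor, branch sets and branch paths stay at distance at least $K$ from one another unless they are required to touch (see Section~\ref{sec:fat}). A sufficiently fat $J$ minor prevents a graph from being quasi-isometric, with given constants, to a $J$-minor-free graph. Georgakopoulos and Papasoglu proposed that there is no other obstruction.

\begin{conjecture}[\cite{GP}]
Given a finite graph $J$ and $K\in\mathbb N$, there are $M,A$ such that all graphs without a $K$-fat $J$ minor are $(M,A)$-quasi-isometric to $J$-minor-free graphs.
\end{conjecture}

The conjecture fails in general \cite{DHIM}, already for $K_{2,2,2}$ and $K_{4,4}$ \cite{ADG2}. It holds for cycles and stars \cite{GP}, for $K_{2,3}$ \cite{CDNRV}, for $K_4$ \cite{AJKW}, and for disjoint unions of cycles \cite{ABBD}. Albrechtsen, Distel and Georgakopoulos \cite{ADG} proved it for $J=K_{2,t}$, with $M=O(t^{12}K)$ and $A=1$, and asked whether $M=1$ is possible. Papasoglu and Swenson \cite{PS} achieved this for $t=3$. Chakraborty and Vax\`es \cite{CV} did so for all $t$ and finite graphs; the estimates they use give $A=O(t^{14}K^3)$.

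We determine the best possible order of $A$ for every fixed $M>1$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C_\eps$ such that, for all $t\ge2$ and $K\ge1$, every graph with no $K$-fat $K_{2,t}$ minor is $(1+\eps,C_\eps tK)$-quasi-isometric to a graph with no $K_{2,t}$ minor.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $t\ge12$ and $K\ge2$ there is a finite graph $G$ with no $K$-fat $K_{2,t}$ minor and the following property. If $H$ has no $K_{2,t}$ minor, $M_1,M_2\ge1$, $A\ge0$, and $\varphi\colon V(G)\to V(H)$ satisfies
\begin{equation}\label{eq:twosided}
d_G(x,y)/M_1-A\le d_H(\varphi x,\varphi y)\le M_2\,d_G(x,y)+A\quad\text{for all }x,y,
\end{equation}
then $M_1(M_2+2A)\ge t(K-1)/4$.
\end{theorem}

For $M=1$ we come within a factor $t$ of this lower bound.

\begin{theorem}\label{thm:additive}
There is a constant $C$ such that, for all $t\ge2$ and $K\ge1$, every graph with no $K$-fat $K_{2,t}$ minor is $(1,Ct^2K)$-quasi-isometric to a graph with no $K_{2,t}$ minor.
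\end{theorem}

For a finite connected graph $G$, let $\alpha_t(G)$ be the least $\alpha\ge1$ for which some map $\varphi$ into a $K_{2,t}$-minor-free graph $H$ satisfies $d_G(x,y)\le d_H(\varphi x,\varphi y)\le\alpha\, d_G(x,y)$ for all $x,y$. The problem of approximating the minimal distortion goes back to \cite{CDNRV}, and the ratio obtained in \cite{ADG} is of order $t^{12}$.

\begin{corollary}\label{cor:algo}
For $t\ge12$ and $K\ge2$, the largest value of $\alpha_t(G)$ over graphs with no $K$-fat $K_{2,t}$ minor is $\Theta(tK)$. For each fixed $t\ge2$, a polynomial-time algorithm approximates $\alpha_t(G)$ within a factor $O(t)$.
\end{corollary}

\subsection{Other problems}

Our constants are very large and we have not tried to reduce them. We also do not determine the optimal order for $M=1$: it lies between $tK$ and $t^2K$.

\begin{question}
Does Theorem~\ref{thm:main} hold with $\eps=0$?
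\end{question}

\subsection{Proof approach}

The proof in \cite{ADG} partitions the whole graph into bags, and repeated merging makes these bags large. We instead draw a sparse network of geodesics in the graph. It approximates distances, and it has only $O(t)$ junctions in any ball of radius comparable to $tK$. The radius is chosen so that junctions cannot form long chains at spacing $K$, and merging nearby junctions then produces a fat minor.

We use several known ideas. We first cut a layering tree \cite{CDNRV} at its nodes of small diameter, as in the coarse block-cut tree theorem of \cite{BBCPP}; see also \cite{AG}. To keep the network sparse we use the superclustering and interconnection method of Elkin and Peleg \cite{EP}, together with shifted Voronoi cells as in \cite{MPX}. Theorem~\ref{thm:additive} is obtained by preserving distances from a root, as in \cite{CDNRV,PS,CV}. The main new ingredient is Lemma~\ref{lem:network}, which makes the network a fat minor.

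\section{Preliminaries}

Graphs may be infinite, and multigraphs have no loops. The notation $O(\cdot)$ hides absolute constants.

\subsection{Distances}

We write $d=d_G$, and $B(X,r)$ for the set of vertices at distance at most $r$ from $X$. Diameters are measured in $G$. The length of a path $P$ is $\|P\|$, and a \emph{geodesic} is a shortest path of $G$. A set is \emph{$r$-separated} if its elements are pairwise at distance at least $r$.

\subsection{Fat minors}\label{sec:fat}

A \emph{model} of a multigraph $J$ in $G$ consists of disjoint connected \emph{branch sets} $U_v$, $v\in V(J)$, and for each edge $uv$ a $U_u$--$U_v$ path, its \emph{branch path}. Branch paths are internally disjoint and avoid all other branch sets. The model is \emph{$K$-fat} if any two of these sets and paths are at distance at least $K$, except for a branch path and the branch set of one of its ends. A minor of a $K$-fat minor is again a $K$-fat minor.

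Let $\Theta_t$ consist of two vertices and $t$ parallel edges. A $K$-fat $K_{2,t}$ minor contains a $K$-fat $\Theta_t$ minor. Conversely, a graph with a $3K$-fat $\Theta_t$ minor has a $K$-fat $K_{2,t}$ minor \cite[Lemma~2.1]{ADG}. For $t\ge2$, the class of $\Theta_t$-minor-free multigraphs is closed under subdividing edges and under joining disjoint members in a tree-like way by paths. Its members have no $K_{2,t}$ minor.

The following is a form of \cite[Lemma~5.1]{ADG}.

\begin{lemma}\label{lem:gate}
Suppose that $G$ has no $K$-fat $\Theta_t$ minor, $X$ is connected, and $Z$ is a component of $G-B(X,K-1)$. Then every $3K$-separated subset of $Z\cap B(X,K)$ has fewer than $t$ elements.
\end{lemma}
\begin{proof}
Otherwise $X$, $Z$, and shortest paths to $X$ from $t$ of these elements form a $K$-fat model of $\Theta_t$.
\end{proof}

A \emph{sketch} of $G$ is a multigraph $H$ with a $K$-fat model in $G$ and a chosen vertex $\xi h$ in each branch set $U_h$. We give each edge $hh'$ the length $d(\xi h,\xi h')$. Thus $d_H(h,h')\ge d(\xi h,\xi h')$ for all $h,h'\in V(H)$.

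\subsection{Quasi-isometries}

A map $\varphi\colon V(G)\to V(H)$ is an \emph{$(M,A)$-quasi-isometry} if it satisfies \eqref{eq:twosided} with $M_1=M_2=M$, and every vertex of $H$ is within distance $A$ of its image. In our upper bounds we treat components separately, and so assume that $G$ is connected. We fix a root $o$, put $f(x)=d(o,x)$, and choose a breadth-first spanning tree. The path from $x$ to $o$ in this tree is the \emph{root path} of $x$.

\section{Structure of the proof of Theorem~\ref{thm:main}}

By Section~\ref{sec:fat}, it suffices to prove the following.

\begin{theorem}\label{thm:theta}
For every $\eps>0$ there is $C_\eps$ such that, for all $t\ge2$ and $K\ge1$, every graph with no $K$-fat $\Theta_t$ minor is $(1+\eps,C_\eps tK)$-quasi-isometric to a graph with no $\Theta_t$ minor.
\end{theorem}

Until the end of Section~\ref{sec:district}, $G$ has no $K$-fat $\Theta_t$ minor and $1/\eps\ge45$ is an integer. We also assume that $t$ is large in terms of $\eps$. This is harmless: the target is assembled from sketches, so it excludes $\Theta_t$ for the original $t$ even when it is constructed for a larger one. Put
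\[
L=2000\,tK/\eps .
\]

Given an integer $R$, a \emph{node of level $j\ge0$} is a component $C$ of the subgraph induced by $\{f\ge jR\}$. Its \emph{base} is $\partial C=C\cap\{f=jR\}$. The nodes form a rooted tree under inclusion. A node is \emph{wide} if its base has diameter greater than $11R$, and \emph{narrow} otherwise. A \emph{district} is a maximal subtree of wide nodes. The lowest node of a district has a narrow parent, so its base has diameter at most $13R$.

\begin{lemma}\label{lem:district}
There is an integer $R\ge L$, with $R/L$ depending only on $\eps$, such that the following holds. If $\Sigma$ is the union of the bases in a district, then there are a sketch $H$ and a map $\psi\colon\Sigma\to V(H)$ with
\begin{equation}\label{eq:district}
d(x,y)-O(R)\le d_H(\psi x,\psi y)\le(1+45\eps)\,d(x,y)+O(R)\quad(x,y\in\Sigma).
\end{equation}
\end{lemma}

We will deduce this from the next lemma.

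\begin{lemma}\label{lem:network}
For every $a\in\mathbb N$ there is an integer $c\ge1000$ such that the following holds when $t$ is large in terms of $a$. Let $\emptyset\ne W\subseteq V(G)$, and let $\mathcal Q$ be a set of non-trivial geodesics with vertices in $W$. Suppose that for every $y\in V(G)$:
\begin{enumerate}[label=\rm(W\arabic*)]
\item\label{W1} every $L$-separated subset of $W\cap B(y,cL)$ has at most $t^a$ elements;
\item\label{W2} $W\setminus B(y,500L)$ lies in one component of $G-B(y,12L)$;
\item\label{W3} at most $t^{1/7}$ members of $\mathcal Q$ meet $B(y,500L)$.
\end{enumerate}
Then there are a sketch $H$ and a map $\psi\colon W\to V(H)$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item\label{N1} $d(x,\xi\psi x)\le cL$ for all $x\in W$;
\item\label{N2} $d_H(\psi x,\psi x')\le c(\|P\|+L)$ for every $x$--$x'$ path $P$ in $G[W]$;
\item\label{N3} $d_H(\psi x,\psi x')\le(1+\eps)d(x,x')+cL$ if $x,x'$ are the ends of a member of $\mathcal Q$.
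\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:theta} given Lemma~\ref{lem:district}]
Put $\eta=45\eps\le1$. A \emph{piece} is a district or a single narrow node; the pieces form a rooted tree. For a piece $\beta$, let $\Sigma_\beta$ be the union of its bases, and let $\ell_\beta$ be the value of $f$ on its lowest base.

If $\beta$ is a district, let $H_\beta$ be its sketch, with edges subdivided according to their lengths. Otherwise let $H_\beta$ be a single vertex. In both cases we have a map $\psi\colon\Sigma_\beta\to V(H_\beta)$ satisfying \eqref{eq:district}.

Choose $e$ in the lowest base. For $x\in\Sigma_\beta$, the distance $d(e,x)$ exceeds $f(x)-\ell_\beta$ by at most $13R$. Contract a ball of suitable radius $O(R)$ around $\psi e$ to a vertex $h_\beta$. This preserves \eqref{eq:district}, with a larger constant, and achieves
\[
f(x)-\ell_\beta-O(R)\le d_{H_\beta}(h_\beta,\psi x)\le(1+\eta)(f(x)-\ell_\beta).
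\]
For each child piece $\gamma$ of $\beta$, follow a root path for $R$ steps from the lowest base of $\gamma$, reaching some $x_\gamma\in\Sigma_\beta$. Join $\psi x_\gamma$ to $h_\gamma$ by a path of length
\[
R+\max\{0,\ f(x_\gamma)-\ell_\beta-d_{H_\beta}(h_\beta,\psi x_\gamma)\}=O(R).
\]
The resulting graph $H$ has no $\Theta_t$ minor, and
\[
\ell_\gamma-\ell_\beta\le d_H(h_\beta,h_\gamma)\le(1+\eta)(\ell_\gamma-\ell_\beta).
\]
These inequalities add up along any chain of descendants.

Let $x,y$ lie in bases, and let $\beta$ be the last common ancestor of their pieces. If $x\in\Sigma_\beta$, put $x'=x$ and $\Delta_x=0$. Otherwise let $\gamma$ be the child of $\beta$ towards $x$, and put $x'=x_\gamma$ and $\Delta_x=f(x)-\ell_\gamma$. In the latter case every $x$--$y$ path meets the lowest base of $\gamma$, which lies in $B(x',14R)$. Define $y'$ and $\Delta_y$ likewise. Then
\[
d(x,y)=\Delta_x+d(x',y')+\Delta_y\pm O(R).
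\]
Every $\psi x$--$\psi y$ path in $H$ passes through $\psi x'$ and $\psi y'$, and $d_H(\psi x,\psi x')$ lies between $\Delta_x-O(R)$ and $(1+\eta)\Delta_x+O(R)$. The same holds for $y$. Hence \eqref{eq:district} holds for $x,y$ in $H$. It extends to all vertices if we map each vertex like the first base vertex on its root path.

Finally, keep only the union of shortest $\psi x$--$\psi y$ paths for the pairs with $d(x,y)\le R/\eps$. Cutting a geodesic into parts of that length shows that the upper bound becomes at most $(1+O(\eps))d(x,y)+O(R)$. All remaining vertices are within $O(R/\eps)$ of the image. Rescaling $\eps$ completes the proof.
\end{proof}

\section{A clustering lemma}\label{sec:cells}

Let $\emptyset\ne N\subseteq V(G)$, let $\delta,k\ge1$ and $b\ge2$ be integers, and put $\delta_i=(4b)^i\delta$. Given a \emph{rank} $\rho(u)\in\{0,\dots,k-1\}$ for each $u\in N$, define
\[
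g(x)=\min_{u\in N}\big(d(x,u)-\delta_{\rho(u)}\big).
\]
If $g(x)\le0$, let $\bar x$ be the first minimiser in a fixed well-order of $N$. The vertices of the form $\bar x$ are the \emph{centres}. The \emph{cell} of a centre $u$ is $\{x:\bar x=u\}$, and it lies in $B(u,\delta_{\rho(u)})$.

The function $g$ is $1$-Lipschitz, $g\ge-\delta_k$, and the cells cover $B(N,\delta)$. If $w$ lies on a geodesic from $x$ to $\bar x$, then $\bar x$ is a minimiser at $w$, and every minimiser at $w$ is one at $x$. So this geodesic stays in the cell of $\bar x$, and $g$ drops by one at each step.

\begin{lemma}\label{lem:cells}
If every ball of radius $\delta_k$ contains fewer than $q^k$ vertices of $N$, then ranks can be chosen so that, for each $i$, every ball of radius $b\delta_i/2$ contains fewer than $q$ centres of rank $i$.
\end{lemma}
\begin{proof}
Put $N_0=N$. Call $u\in N_i$ \emph{popular} if $|N_i\cap B(u,b\delta_i)|\ge q$. Let $N_{i+1}$ be a maximal set of popular vertices of $N_i$ at pairwise distance greater than $3b\delta_i$.

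The balls $B(u,\delta_i/3)$, $u\in N_i$, are disjoint for $i\ge1$, and $b\delta_i+\delta_i/3\le\delta_{i+1}/3$. By induction, each of these balls contains at least $q^i$ vertices of $N$. Hence $N_k=\emptyset$. Let $\rho(u)$ be the largest $i$ with $u\in N_i$.

If a ball of radius $b\delta_i/2$ contained $q$ centres of rank $i$, each would be popular, and so within $3b\delta_i$ of $N_{i+1}$. Since $3b\delta_i<\delta_{i+1}-\delta_i$, such a vertex is never a minimiser, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:network}}

Let $N$ be a maximal $L$-separated subset of $W$. Put
\[
q=\lceil t^{1/20}\rceil,\quad k=20a+1,\quad b=3,\quad \delta=1000L,\quad \Delta=\delta_k,\quad m=\lfloor t^{1/6}\rfloor .
\]
We will choose $c\ge\Delta/L$, so Lemma~\ref{lem:cells} applies by \ref{W1}. The cells cover $W$. A cell of rank $i$ that meets $B(y,500L)$ has its centre in $B(y,3\delta_i/2)$. Hence at most $kq$ cells meet $B(y,500L)$.

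\subsection{The construction}

A \emph{task} is a geodesic of length at most $L/10$ chosen in one of the following two ways. Its \emph{level} is the larger of the values of $g$ at its ends.
\begin{enumerate}[label=(\alph*)]
\item Cut each member of $\mathcal Q$ into subpaths of length $L/10$, the last possibly shorter. Each subpath is a task.
\item For any two cells at distance at most $L/10$, choose as a task a geodesic of length at most $L/10$ between them whose level is as small as possible.
\end{enumerate}
A task with ends $x,x'$ gives three \emph{strings}: a geodesic from $x$ to $\bar x$, a geodesic from $x'$ to $\bar{x'}$, and the task itself, starting at $x$. The first two are \emph{descents}. Each centre is also a string, of length zero.

Call a task \emph{near} $y$ if it has type (a) and meets $B(y,500L)$, or has type (b) and both of its cells meet that ball. There are at most $(10^4+2)t^{1/7}+(kq)^2$ such tasks. As $t$ is large, at most $m$ strings belong to tasks near $y$ or are centres in $B(y,500L)$. In particular,
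\begin{equation}\label{eq:starts}
\text{at most $m$ strings start in any ball of radius $400L$.}
\end{equation}

Well-order the strings. The centres come first, followed by the tasks in non-decreasing order of level, each immediately preceded by its two descents. This order has the following consequence for every string $P$ of a task, with start $x$:
\begin{equation}\label{eq:earlier}
\text{at most $m$ strings earlier than $P$ meet $B(x,100L)$.}
\end{equation}
Indeed, an earlier descent starts at a vertex where $g\le g(x)+L/10$, and $g\ge g(x)-100L$ on the ball. So it meets the ball only within its first $101L$ steps. Thus all the strings in question start in $B(x,201L)$, and \eqref{eq:starts} applies.

We now process the strings in order, giving each some \emph{threads}, \emph{gaps} and \emph{links}. A centre is its own thread and its own link. For any other string $P=p_0\dots p_n$, say that a vertex is \emph{blocked} by an earlier string if it is at distance less than $4K$ from a thread of that string. Scan $P$, and let $p_i$ be the first vertex not yet scanned.
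\begin{itemize}
\item If $p_i$ is not blocked, the maximal subpath of unblocked vertices starting at $p_i$ becomes a thread.
\item Otherwise choose a string $P'$ that blocks $p_i$. Let $p_j$ be the last vertex blocked by $P'$ with $j\le\max\{i,L\}$. The subpath $p_i\dots p_j$ becomes a gap. Join each of its ends to a thread of $P'$ by a geodesic of length less than $4K$; these geodesics are links. If $i>L$, stop scanning, and use only one link.
\end{itemize}
Each edge of $P$ that joins a thread or gap to the next one is also a link.

Threads of different strings are at distance at least $4K$. By \eqref{eq:earlier}, a string has at most $m+1$ gaps, and so at most $6m$ threads and links in total. A gap with more than one vertex lies in $p_0\dots p_L$. Tasks are scanned completely. The last scanned vertex of a descent is the end of a gap, and it is either the centre or has index greater than $L$.

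Let $F\subseteq G$ be the union of all threads and links. Add an edge of length $d(p,p')$ between the ends $p\ne p'$ of each gap, and let $d^+$ be the distance in the resulting graph. A vertex of a string is \emph{marked} if it lies on one of its threads or is an end of one of its gaps. Two marked vertices of the same string satisfy $d^+=d$.

\subsection{Counting links}

\begin{claim}\label{cl:links}
Every ball $B(y,10L)$ meets at most $3t$ links.
\end{claim}
\begin{proof}
Strings starting in $B(y,20L)$ contribute at most $6m^2$ links. Let $P$ be any other string with a link meeting $B(y,10L)$. Then $P$ is a descent, and it contributes at most its last two links. Its last thread contains $p_{L+1}$ and ends in $X=B(y,11L)$. At most $m$ such strings belong to tasks near $y$; consider the others.

Let $w_P$ be the first vertex of $P$ in $B(X,K)$. It lies on the last thread of $P$, so the vertices $w_P$ form a $4K$-separated set. From $w_P$, walk back along $P$ to its start.

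If the task has type (a), we have reached $W\setminus B(y,500L)$. If it has type (b), the cell containing $P$ meets $B(y,500L)$, so the other cell does not. We then continue along the task and its other descent, and again reach $W\setminus B(y,500L)$. In both cases the walk avoids $B(X,K-1)$.

By \ref{W2}, all $w_P$ lie in one component of $G-B(X,K-1)$. By Lemma~\ref{lem:gate} there are fewer than $t$ of them. The total is at most $6m^2+2(m+t)\le3t$.
\end{proof}

\subsection{Bridging the gaps}

\begin{claim}\label{cl:gaps}
We have $d_F\le(1+\eps/3)d^++L$.
\end{claim}
\begin{proof}
For all gaps with ends $p\ne p'$ we simultaneously define $p$--$p'$ walks $Z_0,Z_1,\dots$ in $G$. The walk $Z_0$ is the gap itself. Let its two links end at $z,z'$ on the earlier string $P'$. Then $Z_{j+1}$ consists of these links and the subpath of $P'$ from $z$ to $z'$, with each non-trivial gap on that subpath replaced by its own walk $Z_j$.

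If $w,w'$ occur in this order on $Z_j$, then
\begin{align}
d(p,w)+d(w,p')&\le d(p,p')+16Kj,\label{eq:one}\\
d(p,w)+d(w,w')+d(w',p')&\le d(p,p')+32Kj.\label{eq:two}
\end{align}
We use induction on $j$. As $P'$ is a geodesic, the $z$--$z'$ part of $Z_{j+1}$ satisfies both inequalities for $j$, with $z,z'$ in place of $p,p'$. Here, if $w,w'$ come from different gaps, we get \eqref{eq:two} by applying \eqref{eq:one} twice. Adding the two links increases either error by at most $16K$.

Suppose the gap belongs to the string $P$ with start $x$. By \eqref{eq:one}, the walks $Z_m$ and $Z_{m+1}$ lie in $B(x,3L)$. If $Z_m$ still contained an unreplaced gap, then $Z_{m+1}$ would visit a strictly decreasing sequence of $m+1$ strings earlier than $P$. This contradicts \eqref{eq:earlier}. So $Z_m$ is a walk in $F$. By \eqref{eq:earlier} again, its edges are covered by at most $6m(m+1)$ threads and links, all of which are geodesics.

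Starting at $p$, repeatedly take one of these geodesics that contains the next edge of $Z_m$, and move along it to the last visit of $Z_m$ to it. None is used twice. By \eqref{eq:two}, a move from $w$ to $w'$ has length at most $d(p,w')-d(p,w)+32Km$. Summing over the moves gives
\[
d_F(p,p')\le d(p,p')+400m^3K .
\]

By \eqref{eq:starts}, at most $m^2$ non-trivial gaps have an end in a given ball of radius $L$. A path of $d^+$-length $\Lambda$ is covered by at most $\Lambda/L+1$ such balls. Replacing its added edges by walks in $F$ therefore costs at most $400m^5K(\Lambda/L+1)\le\eps\Lambda/3+L$.
\end{proof}

\subsection{Connecting the centres}

From a marked vertex $z$ of a string we walk as follows, stopping when we reach a centre. On a descent, go to its last scanned vertex, and follow the link there to an earlier string. On a task, go back to its start, and continue on the descent that begins there. The strings visited get earlier, so the walk ends at a centre $u$. Its length is at least $d^+(z,u)$.

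Consider an initial segment of this walk, of length $\Lambda$. By Claim~\ref{cl:links}, its parts on links have total length at most
\[
(\Lambda/(10L)+1)\,12tK\le\Lambda/1000+L/100 .
\]
Each part on a task, except possibly the last, is followed by more than $L$ steps along a descent. So the parts on tasks have total length at most $\Lambda/10+L/10$. All other steps decrease $g$ by one. Hence at the end of the segment
\begin{equation}\label{eq:drop}
g\le g(z)+L/2-\Lambda/2 .
\end{equation}

For $h\le0$, let $\Phi(h)$ be the supremum of $d^+(x,\bar x)$ over all ends $x$ of tasks of level at most $h$. We put $\Phi(h)=0$ if there are no such tasks, as is the case for $h<-\Delta$. Suppose that a $v$--$v'$ walk in $G$ of length at most $\Lambda$ stays in $\{g\le h\}$. Cutting it into parts of length at most $L/10$ and using tasks of type (b), we obtain
\begin{equation}\label{eq:chain}
d^+(\bar v,\bar{v'})\le(10\Lambda/L+1)\,(2\Phi(h)+L).
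\end{equation}

Now let $x$ be an end of a task of level at most $h$, and let $z$ be the last scanned vertex of its descent. Then $d^+(x,z)\le\Delta$ and $\bar z=\bar x$. If $z\ne\bar x$, then $g(z)\le h-L$. By \eqref{eq:drop}, the walk from $z$ described above has length at most $2\Delta$ and stays in $\{g\le h-L/2\}$. Applying \eqref{eq:chain} to it connects its final centre to $\bar x$. Thus
\[
\Phi(h)\le3\Delta+(20\Delta/L+1)\,\big(2\Phi(h-L/2)+L\big).
\]
The ratio $\Delta/L$ depends only on $a$. So this recursion has bounded depth, and
\begin{equation}\label{eq:Phi}
\Phi(0)\le c_0L\quad\text{for some }c_0=c_0(a).
\end{equation}

\subsection{The fat minor}

Initially regard each link as a \emph{cluster}. While two clusters are at distance less than $10K$, merge them and add a shortest path between them. By induction, a cluster made from $n$ links has diameter at most $14Kn-10K$.

No cluster ever has more than $3t$ links. Indeed, the first one to do so would have at most $6t$ links and diameter less than $10L$, contrary to Claim~\ref{cl:links}. Each link therefore takes part in boundedly many merges, and the process can be continued, transfinitely if necessary, until it stops. The final clusters are connected, have diameter at most $42tK$, and are pairwise at distance at least $10K$.

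For a cluster $Y$, let $Y^*$ be the set of vertices of threads in $B(Y,2K)$. Distinct sets $Y^*$ are at distance at least $6K$. An \emph{arc} is a subpath of a thread that joins two distinct sets $Y^*$ and has no inner vertex in any such set. Let $H$ be the multigraph whose vertices are the clusters and whose edges are the arcs.

The branch path of an arc is obtained by removing $K$ edges at each end. The branch set $U_Y$ consists of $Y$, a shortest path to $Y$ from each vertex of $Y^*$, and the removed ends of arcs at $Y^*$. We check that this is a $K$-fat model.
\begin{itemize}
\item As $U_Y\subseteq B(Y,3K)$, branch sets are at distance at least $4K$.
\item Branch paths on different strings are at distance at least $4K$. Those on the same string are at distance at least $2K$, because strings are geodesics.
\item A branch path $E$ avoids every $B(Y,2K)$, so it meets the branch sets only in its ends.
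\item Suppose that $Y$ is not an end of the arc containing $E$. A vertex of $Y^*$ on another string is at distance at least $4K$ from $E$. So is one on the same string, since an end of the arc lies between it and $E$. As $U_Y\subseteq Y\cup B(Y^*,2K)$, we get $d(E,U_Y)\ge2K$.
\end{itemize}
Choosing $\xi Y\in Y$ makes $H$ a sketch. For $x\in W$, let $\psi x$ be the cluster containing $\bar x$.

Let $Z$ be a path of length $\Lambda$ in $F$ between two centres. Away from the clusters, $Z$ can only follow threads. So its passages from one set $B(Y,2K)$ to a different one are arcs, and they contain a path in $H$ between the clusters of the two centres.

The length of this path exceeds $\Lambda$ by at most the sum of $2(2K+\diam Y)$ over its clusters $Y$. This is at most $32K$ times the number of links in these clusters. All those links lie in $B(Z,L)$, so by Claim~\ref{cl:links} there are at most $3t(\Lambda/L+1)$ of them. The path thus has length at most $(1+\eps/3)\Lambda+L$. With Claim~\ref{cl:gaps}, we obtain
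\[
d_H(\psi x,\psi x')\le(1+\eps)\,d^+(\bar x,\bar{x'})+3L\qquad(x,x'\in W).
\]
Now take $c$ large in terms of $a$. Property \ref{N1} holds since $d(x,\xi\psi x)\le\Delta+L$. Property \ref{N2} follows from \eqref{eq:chain} and \eqref{eq:Phi}. For \ref{N3}, the tasks of type (a) give $d^+(x,x')=d(x,x')$, and so $d^+(\bar x,\bar{x'})\le d(x,x')+2c_0L$. \qed

\section{Proof of Lemma~\ref{lem:district}}\label{sec:district}

Put $a'=80/\eps$, and let $c$ be given by Lemma~\ref{lem:network} for $a=2a'+1$. Using the notation of Section~\ref{sec:cells} with new parameters, put
\[
q=\lceil t^{1/20}\rceil,\quad k=20a',\quad b=64ck/\eps,\quad \delta=cL,\quad R=\delta_k .
\]
Fix a district, with lowest node $C_0$ of level $j_0$. Choose a maximal $3K$-separated subset of $\Sigma$, and call its elements \emph{terminals}.

\begin{claim}\label{cl:sep}
Let $Y\ne\emptyset$ have diameter at most $3R$. All $u\in\Sigma$ with $f(u)>\max f(Y)$ or $d(u,Y)>\diam Y$ lie in one component of $G-Y$.
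\end{claim}
\begin{proof}
Let $j$ be minimal with $jR>\max f(Y)$. If $j\le j_0$, then $C_0$ contains $\Sigma$ and avoids $Y$. Otherwise we connect each such $u$ to $o$ in $G-Y$.

If $f(u)\le\max f(Y)$, the root path of $u$ can meet $Y$ only within $\diam Y$ steps, so it avoids $Y$. If $f(u)>\max f(Y)$, then $u$ lies in a wide node $C$ of level $j$, and $C$ avoids $Y$. A root path from $\partial C$ can meet $Y$ only within $4R$ steps. Since $\diam\partial C>11R$, one of these root paths avoids $Y$.
\end{proof}

\begin{claim}\label{cl:growth}
A ball of radius $r$ contains at most $t^{2r/R+3}$ terminals.
\end{claim}
\begin{proof}
Let $C$ be a node of level $j$ in the district. Let $n_i$ be the largest size of a $3K$-separated subset of $S_i=\Sigma\cap C\cap\{f=(j+i)R\}$. Lemma~\ref{lem:gate} with $X=B(o,jR-K)$ gives $n_0<t$.

Take a $3K$-separated subset of $S_{i+1}$ and a maximal one of $S_i$. Assign each vertex $u$ of the former to a vertex $v$ of the latter within $3K$ of the point where the root path of $u$ meets $S_i$. For fixed $v$, form $X$ from these root paths, between heights $(j+i+1)R-K$ and $(j+i)R$, and the short paths to $v$. Then $X$ is connected, and every $u$ assigned to $v$ is at distance exactly $K$ from it. By Claim~\ref{cl:sep}, these $u$ lie in one component of $G-B(X,K-1)$. So fewer than $t$ vertices are assigned to $v$, and $n_i\le t^{i+1}$ by induction.

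The terminals in $B(y,r)$ lie in a single node of level $\max\{j_0,\lfloor(f(y)-r)/R\rfloor\}$. They belong to its sets $S_i$ with $i\le2r/R+1$. Summing the bounds on $n_i$ proves the claim.
\end{proof}

For any two terminals at distance at most $15R/\eps$, possibly equal, choose a geodesic between them. Its \emph{samples} are its ends and every $L$-th vertex. Let $N$ be the set of all samples. By Claim~\ref{cl:growth}, and since $t$ is large, a ball of radius $2R$ contains at most
\[
t^{68/\eps+6}\big(15R/(\eps L)+2\big)<t^{a'}\le q^k
\]
samples. Choose ranks as in Lemma~\ref{lem:cells}.

For any two samples at distance at most $R$, possibly equal, again choose a geodesic. Let $W$ be the union of this second family of geodesics. Let $\mathcal Q$ consist of those that join distinct centres of the same rank $i$ at distance at most $b\delta_i/4$, for any $i$. We check the hypotheses of Lemma~\ref{lem:network}.

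For \ref{W1}, at most $t^{2a'}$ geodesics of the second family meet $B(y,cL)$, and each contains at most $R/L+1\le t$ vertices of an $L$-separated set. For \ref{W3}, Lemma~\ref{lem:cells} gives the bound $kq^2\le t^{1/7}$.

For \ref{W2}, note that if $w$ lies on a geodesic and $d(w,y)>2r$, then one of the two subpaths from $w$ to an end avoids $B(y,r)$. Applying this twice, we connect each vertex of $W\setminus B(y,500L)$ to a terminal by a path avoiding $B(y,125L)$. Now use Claim~\ref{cl:sep} with $Y=B(y,12L)$.

Let $H$ and $\psi$ be given by Lemma~\ref{lem:network}, and write $D(x,x')=d_H(\psi x,\psi x')$. Say that a sample $x$ has \emph{type} $i$ if $\bar x$ has rank $i$. In that case $D(x,\bar x)\le2c\delta_i$ by \ref{N2}. So by \ref{N3}, two samples of type $i$ at distance at most $b\delta_i/8$ satisfy
\[
D(x,x')\le(1+\eps)d(x,x')+6c\delta_i .
\]

Traverse a chosen geodesic between terminals $u,v$ as follows. From the current sample, of type $i$, jump to the last sample of type $i$ on this geodesic within distance $b\delta_i/8$. Then step to the next sample, if there is one; this costs at most $2cL$ by \ref{N2}. Jumps of type $i$ start more than $b\delta_i/8$ apart. Hence
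\begin{align*}
D(u,v)&\le(1+\eps)d(u,v)+\sum_{i<k}8c\delta_i\Big(\frac{8d(u,v)}{b\delta_i}+1\Big)\\
&\le(1+2\eps)d(u,v)+R .
\end{align*}

Finally, let $u,v$ be arbitrary terminals. A geodesic between them stays within $7R$ of the terminals. Indeed, each excursion out of $C_0$ has length at most $13R$, and each excursion into a narrow child of a node of the district has length at most $11R$. Every other vertex is within $2R$ of a terminal.

Cut this geodesic into at most $\eps d(u,v)/R+1$ parts of length at most $R/\eps$, and move the division points to terminals within distance $7R$. The preceding estimate gives
\[
D(u,v)\le(1+45\eps)d(u,v)+43R .
\]
Also $D(u,v)\ge d(u,v)-2R$ by \ref{N1}. Mapping each vertex of $\Sigma$ like a nearest terminal yields \eqref{eq:district}. \qed

\section{Proof of Theorem~\ref{thm:additive}}

By Theorem~\ref{thm:theta} and Section~\ref{sec:fat}, it suffices to prove the following lemma.

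\begin{lemma}
Let $t\ge2$ and $A\ge K$, with $A$ an integer. Suppose that $G$ has no $K$-fat $\Theta_t$ minor and has a $(2,A)$-quasi-isometry $\varphi$ to a graph $H$ with no $\Theta_t$ minor. Then $G$ is $(1,O(tA))$-quasi-isometric to a graph with no $\Theta_t$ minor.
\end{lemma}
\begin{proof}
For $h\in V(H)$ choose $\xi h\in V(G)$ with $d_H(h,\varphi\xi h)\le A$. Put $R=10A$. Then $d(x,\xi h)\le R$ whenever $d_H(\varphi x,h)\le A+2$. In particular, every path $v_0\dots v_n$ of $G$ has a \emph{shadow}: a $\varphi v_0$--$\varphi v_n$ walk $(h_i)$ with $d(\xi h_i,v_{s_i})\le R$, where the $s_i$ are non-decreasing.

Let $\hat f(h)$ be the minimum, over all $\varphi o$--$h$ walks, of the largest value of $f\circ\xi$ on the walk. Shadows of root paths show that $f(\xi h)\le\hat f(h)\le f(\xi h)+R$. Put $\ell(h)=\max\{0,\hat f(h)-R\}$. All sets $\{\ell\le r\}$ with $r\ge0$ are connected and contain $\varphi o$. So $H$ has a spanning tree $T$, rooted at $\varphi o$, on which $\ell$ is non-decreasing away from the root.

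Give each edge $hh'$ the length $|\ell(h)-\ell(h')|$, and let $d'$ be the resulting distance. Our target is obtained by contracting the edges of length zero and subdividing the others according to their lengths. It has no $\Theta_t$ minor.

\medskip\noindent\emph{The upper bound.}
Let $h_0\dots h_n$ be a walk, and let $s_0\le\dots\le s_n$ satisfy $|\ell(h_i)-\ell(h_j)|\le|s_i-s_j|+4R$. Take a shortest subsequence $u_0,\dots,u_r$ from $h_0$ to $h_n$ in which consecutive terms are adjacent, or are comparable in the tree order of $T$. Non-consecutive terms are then incomparable. So at least $(r+1)/3$ distinct vertices are minimal among the terms.

Let $Y$ be the union of the edges and paths of $T$ that join consecutive terms. If there were $t$ minimal terms, their proper ancestors would form a connected set disjoint from $Y$ and joined to it by $t$ edges. This would be a $\Theta_t$ minor. Hence $r<3t$, and
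\[
d'(h_0,h_n)\le s_n-s_0+12tR .
\]
Applied to the shadow of a geodesic, this gives $d'(\varphi x,\varphi y)\le d(x,y)+12tR$. Applied to a shortest $h$--$\varphi\xi h$ path with all $s_i=0$, it shows that the image of $\varphi$ is $O(tR)$-dense in the target.

\medskip\noindent\emph{The lower bound.}
Let $y_h$ be the vertex with $f(y_h)=\ell(h)$ on the root path of $\xi h$. Then $d(y_h,\xi h)\le R$, and $d(y_h,y_{h'})\le3R$ for adjacent $h,h'$. It therefore suffices to prove the following: if $x_0,\dots,x_n$ is a sequence with $d(x_{i-1},x_i)\le3R$, and $s_i=\sum_{j=1}^i|f(x_j)-f(x_{j-1})|$, then
\begin{equation}\label{eq:variation}
d(x_0,x_n)\le s_n+60(t+1)R .
\end{equation}
We may assume that the sequence minimises $s_n$ for its ends. Then $|s_i-s_j|\le d(x_i,x_j)$ for all $i,j$.

Let $X$ be a union of geodesics joining consecutive terms. On the root path of each $x_i$, take the last vertex in $B(X,K)$. These vertices are either all equal to $o$, or all lie in the component of $G-B(X,K-1)$ containing $o$. By Lemma~\ref{lem:gate}, they are covered by fewer than $t$ balls of radius $3K$ centred in $B(X,K)$. So there are fewer than $t$ indices, called \emph{gates}, such that each $i$ has a gate $\gamma=\gamma(i)$ for which the root path of $x_i$ passes within $2R$ of $x_\gamma$. Then
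\[
|s_i-s_\gamma|\le d(x_i,x_\gamma)\le f(x_i)-f(x_\gamma)+4R\le|s_i-s_\gamma|+4R .
\]
In particular, as we move along the sequence from $i$ to $\gamma$, the total ascent of $f$ is at most $2R$.

Call $i$ \emph{short} if $f(x_i)-f(x_\gamma)\le6R$. Otherwise call it \emph{forward} if $\gamma>i$ and \emph{backward} if $\gamma<i$. Put $D_i=d(x_0,x_i)-s_i$, so that $|D_i-D_{i-1}|\le6R$. We have
\begin{itemize}
\item $|D_i-D_\gamma|\le20R$ if $i$ is short;
\item $D_\gamma\le D_i+4R$ if $i$ is forward;
\item $D_i\le D_\gamma+4R$ if $i$ is backward.
\end{itemize}

Suppose that \eqref{eq:variation} fails, and count $0$ and $n$ as gates too. Then there is $\alpha$ with $0<\alpha<D_n$ such that every gate is either \emph{low}, with $D_\gamma<\alpha-30R$, or \emph{high}, with $D_\gamma>\alpha+30R$. Between a low and a high gate there is a \emph{middle} index, one with $|D_i-\alpha|\le3R$. A middle index is either forward with a low gate, or backward with a high gate.

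Let $\beta$ be the first high gate that serves a backward index, or $\beta=n$ if there is none. Take a middle index $i$ between $\beta$ and the last low gate before $\beta$. By the choice of $\beta$, the index $i$ is forward, and its low gate $\gamma$ satisfies $\gamma>\beta$. So $\beta\ne n$, and $\beta$ is the gate of a backward index $j$.

Read all intervals from left to right. The interval $[i,\gamma]$ has ascent at most $2R$ and descent more than $6R$. The interval $[\beta,j]$ has descent at most $2R$ and ascent more than $6R$. Hence $i<\beta<\gamma<j$, the descent on $[i,\beta]$ exceeds $4R$, and the ascent on $[\gamma,j]$ exceeds $4R$.

Take a middle index $p$ between $\beta$ and $\gamma$. If $p$ is forward, then $[p,\gamma(p)]$ descends by more than $6R$, so it extends beyond $j$. It then contains $[\gamma,j]$, although its ascent is at most $2R$. If $p$ is backward, then $[\gamma(p),p]$ similarly contains $[i,\beta]$, although its descent is at most $2R$. This contradiction proves \eqref{eq:variation}.
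\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Put $n=\lfloor t/4\rfloor$ and $\lambda=(n+1)(K-1)>t(K-1)/4$. Take a path of length $\lambda$, the \emph{spine}, and mark vertices $x=p_0,p_1,\dots,p_{n+1}=y$ on it at intervals of $K-1$.

A \emph{spider} consists of a new vertex joined to specified \emph{feet} by new paths of length $4\lambda$, its \emph{legs}. For each $1\le i\le n$ add two spiders with feet $x,y,p_i$. Add $t-4n$ further spiders with feet $x,y$. Call the resulting graph $G$. Summing the number of feet minus one over all spiders gives $t$.

\medskip\noindent\emph{$G$ has no $K$-fat $\Theta_t$ minor.}
Suppose it has one, with branch sets $X,Y$. A connected set containing no $p_i$ is left by at most three edges, so both $X$ and $Y$ contain some $p_i$. Consecutive $p_i$ are at distance less than $K$. Hence some number $j$ of them, with $1\le j\le n$, are \emph{free}, that is, lie in neither branch set.

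At most $j$ branch paths contain a free vertex. Every other branch path has length at least $K$ and no inner vertex $p_i$, so it lies in a spider. A spider is a tree, and each component of its intersection with $X$ or $Y$ contains a foot. So a spider with $r$ feet contains at most $r-1$ branch paths, and at most $r-2$ if one of its feet is free.

If $x$ or $y$ is free, then at least $2n$ spiders have a free foot; otherwise exactly $2j$ do. Both numbers exceed $j$. There are thus fewer than $t$ branch paths, a contradiction. In particular, $G$ has no $K$-fat $K_{2,t}$ minor.

\medskip\noindent\emph{A target with small distortion has a $K_{2,t}$ minor.}
Let $\varphi$ satisfy \eqref{eq:twosided} with $M_1(M_2+2A)<\lambda$. Represent each edge of $G$ by a path in $H$ of length at most $M_2+A$ between the images of its ends. Then each connected subgraph $S$ has a connected image $\Phi(S)$. By \eqref{eq:twosided},
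\begin{equation}\label{eq:images}
\Phi(S)\cap\Phi(S')\ne\emptyset\ \Longrightarrow\ d(S,S')\le M_1(M_2+2A).
\end{equation}
So subgraphs at distance at least $\lambda$ have disjoint images. In the same way, subgraphs at distance at least $2\lambda$ have non-adjacent images.

Divide each leg into a \emph{stub} of length $\lambda$ at its foot, a middle part of length $2\lambda$, and a last part of length $\lambda$. Let $S$ be the union of the spine and all stubs. The stubs at $x$ and the stubs at $y$ have disjoint connected images. Extend these to a partition of the vertices of $\Phi(S)$ into two connected sets $X$ and $Y$.

For each spider, let $Z$ be the union of the last parts of its legs. The sets $\Phi(Z)$ are disjoint from one another and from $\Phi(S)$. The image of each middle part contains a $\Phi(S)$--$\Phi(Z)$ path with an inner vertex. These paths are pairwise disjoint and avoid the sets $\Phi(Z)$ of other spiders. Each meets $\Phi(S)$ in the image of its own stub. Hence every spider sends a path to $X$ and a path to $Y$.

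For each spider, choose one of $X,Y$ that receives exactly one of its paths, and add that path and $\Phi(Z)$ to it. The remaining paths are $t$ disjoint $X$--$Y$ paths, each with an inner vertex. They give a $K_{2,t}$ minor of $H$. \qed

\section{The approximation algorithm}

\begin{proof}[Proof of Corollary~\ref{cor:algo}]
Suppose that $G$ has no $K$-fat $K_{2,t}$ minor. Theorem~\ref{thm:theta} gives a $(2,A)$-quasi-isometry $\varphi$ to a $\Theta_t$-minor-free graph, with an integer $A=O(tK)$. Subdivide every edge once. For each $x\in V(G)$, attach a new path of length $A$ at $\varphi x$, and map $x$ to its far end. The new target is still $\Theta_t$-minor-free, and for $x\ne y$ the distance between their images lies between $d(x,y)$ and $4d(x,y)+4A$. Thus $\alpha_t(G)=O(tK)$. Theorem~\ref{thm:lower} with $M_1=1$ and $A=0$ gives the matching lower bound.

For finite $G$, the construction uses only shortest paths, greedy choices and merges, and takes polynomial time for fixed $t$. Run it for each $K=1,\dots,|V(G)|$, discarding any run that fails or exceeds this time bound. Test each target for a $K_{2,t}$ minor \cite{RS}, and return the least distortion among those that have none.

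Let $K$ be least such that $G$ has no $K$-fat $K_{2,t}$ minor. The value returned is $O(tK)$. On the other hand, by \eqref{eq:images}, an embedding of distortion less than $K-1$ would turn a $(K-1)$-fat $K_{2,t}$ minor of $G$ into a $K_{2,t}$ minor of the target. So $\alpha_t(G)\ge\max\{1,K-1\}$, and the approximation ratio is $O(t)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABBD} S.~Albrechtsen, M.~Bonamy, R.~Bourneuf and J.~Davies. The coarse Erd\H{o}s--P\'osa theorem. arXiv:2609.29414.
\bibitem{ADG} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos. Excluding $K_{2,t}$ as a fat minor. arXiv:2510.14644.
\bibitem{ADG2} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos. Small counterexamples to the fat minor conjecture. arXiv:2601.05761.
\bibitem{AG} S.~Albrechtsen and A.~Georgakopoulos. A coarse block-cutvertex tree-decomposition. arXiv:2607.07030.
\bibitem{AJKW} S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe and P.~Wollan. A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs. arXiv:2408.15335.
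\bibitem{BBCPP} J.~Balig\'acs, V.~Bla\v{z}ej, J.~Czy\.zewska, M.~Pilipczuk and E.~Protopapas. A coarse block-cut tree theorem. arXiv:2607.07111.
\bibitem{CV} D.~Chakraborty and Y.~Vax\`es. Additive quasi-isometry via rooted graph partitions and layering partition. arXiv:2609.36186.
\bibitem{CDNRV} V.~Chepoi, F.~F.~Dragan, I.~Newman, Y.~Rabinovich and Y.~Vax\`es. Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs. \emph{Discrete Comput.\ Geom.} 47:187--214, 2012.
\bibitem{DHIM} J.~Davies, R.~Hickingbotham, F.~Illingworth and R.~McCarty. Fat minors cannot be thinned (by quasi-isometries). arXiv:2405.09383.
\bibitem{EP} M.~Elkin and D.~Peleg. $(1+\epsilon,\beta)$-spanner constructions for general graphs. \emph{SIAM J.\ Comput.} 33:608--631, 2004.
\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. \emph{Combinatorica} 45:33, 2025.
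\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu. Parallel graph decompositions using random shifts. In \emph{Proc.\ SPAA}, 2013.
\bibitem{PS} P.~Papasoglu and E.~Swenson. Additive quasi-isometries and cacti. arXiv:2609.15917.
\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J.~Combin.\ Theory Ser.~B} 63:65--110, 1995.
\end{thebibliography}

\end{document}
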